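\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pt}{\mathrm{pt}}
\newtheorem*{main}{Main Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}

\begin{document}

\title{Rotation axes and the Whitehead group of a three-dimensional
crystallographic group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alves and Ontaneda expressed the Whitehead group of a three-dimensional
crystallographic group as a finite sum of Whitehead groups of maximal virtually
infinite cyclic subgroups. We give a short proof, based on the discrete set of
rotation axes, in which no model for the universal space of the virtually cyclic
subgroups is constructed.
\end{abstract}

\section{Introduction}

The lower algebraic $K$-theory of crystallographic groups was computed in
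dimension two by Pearson \cite{P}. In dimension three, Alves and Ontaneda
\cite{AO} found a formula for the Whitehead group, and Farley and Ortiz \cite{FO}
extended it to a splitting formula that also covers $\tilde K_0$ and $K_{-1}$.

The purpose of this note is to give a simpler proof of the theorem of \cite{AO}.
Let $VC_\infty(\Gamma)$ contain one group from each conjugacy class of maximal
virtually infinite cyclic subgroups of $\Gamma$.

\begin{main}
For every 3-crystallographic group $\Gamma$, the inclusions of subgroups induce an
isomorphism
$$\bigoplus_{G\in VC_\infty(\Gamma)}Wh(G)\ \stackrel{\cong}{\longrightarrow}\ Wh(\Gamma).$$
Only finitely many summands are nonzero, and each of these comes from the stabilizer
of a rotation axis.
\end{main}

The two corollaries drawn in \cite{AO} follow. The second is stated there with both
sides doubled.

\begin{cor}
$Wh(\Gamma)$ is finitely generated exactly when $Wh(G)$ is finitely generated for
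every $G\in VC_\infty(\Gamma)$.
\end{cor}

\begin{cor}
If $\Delta$ is a 2-crystallographic group, then
$NK_1(\Z\Delta)\cong\bigoplus_F NK_1(\Z F)$, where $F$ runs over the maximal finite
subgroups of $\Delta$ up to conjugacy.
\end{cor}

Both earlier proofs apply the Farrell--Jones isomorphism to an explicit model of the
universal space for the virtually cyclic subgroups. In \cite{AO} the model is
six-dimensional. The authors classify the virtually cyclic subgroups, list the
isotropy groups of the cells, and analyze the boundary maps in a spectral sequence.
The shorter argument of \cite[Section 5 of the arXiv version]{FO} uses the join of
$\R^3$ with infinitely many planes of parallel lines. It splits the homology by
directions, cellulates the planes, and reduces to a subcomplex that carries the
relevant stabilizers.

We also use the Farrell--Jones isomorphism, but we need only the existence of the
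universal space. Let $S$ be the discrete $\Gamma$-set of rotation axes. We show that
$S\to\pt$ is an isomorphism, in degrees at most one, for the homology theory that
measures Nil terms. This can be checked on one virtually cyclic subgroup at a time.
There it is immediate, because such a subgroup either has no Nil terms in these
degrees or preserves exactly one line, which is an axis. The formula then follows
from one commutative square.

Several ideas are borrowed. That a group preserving two lines contributes nothing is
observed in \cite[Lemmas 4.1 and 5.3]{AO} and underlies the ``negligible'' groups of
\cite{FO}; we reprove it. Separating the Nil terms from the contribution of the finite
subgroups is the method of \cite{FO}, and of Lafont and Ortiz \cite{LO} for hyperbolic
reflection groups. Our induction over skeleta is the one that proves the transitivity
principle \cite[Theorem A.10]{FJ1}, \cite[Theorem 65]{LR}. What we add is the direct
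comparison of $S$ with a point. No result of \cite{AO} or \cite{FO} is used.

Section 2 fixes notation and states the results we quote. Section 3 contains the
geometry, Section 4 the homology calculations, and Section 5 the proofs of the
statements above.

\section{Preliminaries}

Throughout, $\Gamma$ is a discrete cocompact group of isometries of $\R^3$. If $G$ acts
on a set, $G_x$ is the stabilizer of $x$. In particular $G_l$ is the setwise
stabilizer of a line $l$. We write $Wh_q(G)$ for $Wh(G)$ if $q=1$, for
$\tilde K_0(\Z G)$ if $q=0$, and for $K_q(\Z G)$ if $q<0$.

Call a group \emph{planar} if it is cyclic of order $i$ or dihedral of order $2i$, with
$i\in\{1,2,3,4,6\}$. By the classification of point groups \cite[Chapter 4]{S}, a
finite subgroup of $\Gamma$ is isomorphic to $P$ or $P\times\Z_2$ with $P$ planar, or
to one of $A_4$, $S_4$, $A_4\times\Z_2$, $S_4\times\Z_2$. If it fixes a line pointwise,
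it is planar.

A \emph{universal space} for a family of subgroups of $G$ is a $G$-CW complex $E$ such
that the fixed set of a subgroup is contractible if the subgroup is in the family, and
empty otherwise. Such spaces always exist \cite{DL}. By the equivariant Whitehead
theorem:
\begin{quote}
$(*)$\quad If $X$ is a $G$-CW complex with isotropy groups in the family, then
$X\times E\to X$ is a $G$-homotopy equivalence.
\end{quote}
Let $E\Gamma$ and $A$ be any universal $\Gamma$-spaces for the trivial subgroup and for
the virtually cyclic subgroups, respectively. Give $\R^3$ a $\Gamma$-invariant affine
triangulation in which each simplex is fixed pointwise by its stabilizer, for example
the barycentric subdivision of a Dirichlet tessellation. For every $G<\Gamma$, this
makes $\R^3$ a universal space for the finite subgroups of $G$.

Let $H^G_*$ be the equivariant homology of Davis and L\"uck \cite{DL} with coefficients
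in the nonconnective $K$-theory of $\Z$, so that $H_q^G(G/L)=K_q(\Z L)$. We quote
four results.

\begin{prop}[Farrell--Jones isomorphism]\label{fj}
The map $H_q^\Gamma(A)\to H_q^\Gamma(\pt)$ is bijective for all $q$.
\end{prop}

This originates in \cite{FJ1}. In the form stated it is a case of
\cite[Theorem 1.1]{BFL}.

\begin{prop}\label{wald}
Let $V$ be virtually infinite cyclic and let $X$ be a universal space for its finite
subgroups. Then $H_q^V(X)\to H_q^V(\pt)$ is injective for all $q$.
\end{prop}

This is Waldhausen's theorem \cite{W} for $F\rtimes\Z$ and for amalgams of finite
groups, as formulated in \cite[Lemma 3.1(i)]{DQR}. Bartels \cite{Ba} proved it for all
groups, but we do not need that.

\begin{prop}\label{small}
(a) If $P$ is planar, then $Wh(P)$, $Wh(P\times\Z_2)$ and $\tilde K_0(\Z P)$ vanish.

(b) If $W$ is one of $1$, $\Z_2$, $\Z$, $D_\infty$, $\Z\times\Z_2$,
$D_\infty\times\Z_2$, then $Wh_q(W)=0$ for all $q\le1$.
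\end{prop}

For (a) see \cite[Chapter 14]{O}, \cite{R} and \cite[Section 5]{LO}. For (b) see
\cite{B} and \cite{P}, together with \cite[Theorem 2.1]{FJ2} in negative degrees.

\begin{prop}[Induction theorem, \cite{L}, {\cite[Chapter 11]{O}}]\label{ind}
For a finite group $F$, the group $Wh(F)$ is generated by the images of the groups
$Wh(L)$ with $L<F$ hyperelementary. Here hyperelementary means that, for some prime
$p$, $L$ has a normal cyclic subgroup of order prime to $p$ and of $p$-power index.
\end{prop}

We shall work with two relative theories. The homology of a map $X\to Y$ is the
homology of its mapping cylinder relative to $X$. For $G<\Gamma$ and a $G$-CW complex
$X$, put
$$h_q^G(X)=H_q^G(E\Gamma\times X\to X),\qquad n_q^G(X)=h_q^G(\R^3\times X\to X).$$
On the level of spectra each is the cofiber of a natural map of homology theories. So
each is again a $G$-homology theory taking disjoint unions to direct sums, and there
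are natural maps $H^G_*\to h^G_*\to n^G_*$. Both theories inherit the induction
isomorphisms of $H_*$, because $G\times_L(Z\times X)\cong Z\times(G\times_LX)$ for a
$G$-space $Z$ and an $L$-space $X$.

For $q\le 1$ we have $h_q^G(\pt)=Wh_q(G)$. This is the usual description of these groups
as the relative groups of the assembly map $H_q(BG;\mathbf K(\Z))\to K_q(\Z G)$; see
\cite{LR}. Write $N_q(G)=n_q^G(\pt)$. By definition there is an exact sequence
\begin{equation}\label{seq}
h_1^G(\R^3)\longrightarrow Wh(G)\longrightarrow N_1(G).
\end{equation}
For a discrete $G$-set $T$ and $q\le1$, induction gives
\begin{equation}\label{orb}
h_q^G(T)=\bigoplus_{t\in G\backslash T}Wh_q(G_t),\qquad
n_q^G(T)=\bigoplus_{t\in G\backslash T}N_q(G_t),
\end{equation}
and $T\to\pt$ induces the sum of the maps given by the inclusions $G_t<G$.

By $(*)$, the projections $E\Gamma\times A\to E\Gamma$ and $\R^3\times A\to\R^3$ are
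$\Gamma$-homotopy equivalences. The five lemma therefore carries Proposition \ref{fj}
from $H$ to $h$, and then from $h$ to $n$:
\begin{equation}\label{fjn}
n_q^\Gamma(A)\stackrel{\cong}{\longrightarrow}n_q^\Gamma(\pt)\quad\text{for all }q.
\end{equation}

\section{Virtually infinite cyclic subgroups and axes}

An \emph{axis} is a line fixed pointwise by a nontrivial rotation in $\Gamma$. Let $S$
be the set of axes, regarded as a discrete $\Gamma$-set.

\begin{lemma}\label{axes}
The stabilizer $\Gamma_l$ of any line $l$ is virtually cyclic, and $\Gamma\backslash S$
is finite.
\end{lemma}

\begin{proof}
The group $\Gamma_l$ acts on $l$ with finite kernel and with image a discrete group of
isometries of $l$, which gives the first statement. Let $B$ be a closed ball whose
translates cover $\R^3$. Every orbit in $S$ contains an axis that meets $B$, and a
rotation $\gamma$ about this axis satisfies $\gamma B\cap B\ne\emptyset$. Only finitely
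many $\gamma\in\Gamma$ do so, and a nontrivial rotation has just one axis.
\end{proof}

\begin{lemma}\label{line}
A virtually infinite cyclic subgroup $V<\Gamma$ preserves some line $m$. If
$Wh_q(V)\ne0$ for some $q\le1$, then $m$ is an axis and $V$ preserves no other line.
\end{lemma}

\begin{proof}
The translations in $V$ form a normal infinite cyclic subgroup of finite index,
generated by the translation by a vector $v$. Hence $V$ acts isometrically, through a
finite quotient, on the Euclidean plane whose points are the lines parallel to $v$.
The center of mass of an orbit is a $V$-invariant line $m$.

Let $F<V$ be the kernel of the action on $m$. Then $F$ is a finite subgroup of $O(2)$,
and $V/F$ is $\Z$ or $D_\infty$. Suppose that $F$ contains no nontrivial rotation. Then
either $F=1$, or $F$ is generated by a reflection. In the second case this reflection
is central in $V$ and reverses the orientation of $\R^3$, so $V$ is the product of $F$
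and the orientation-preserving subgroup of $V$. Thus $V$ is one of the groups in
Proposition \ref{small}(b), and $Wh_q(V)=0$ for all $q\le1$.

So if some $Wh_q(V)\ne0$ with $q\le 1$, then $V$ contains a nontrivial rotation about
$m$. This rotation preserves no other line parallel to $m$, and every $V$-invariant
line is parallel to $v$.
\end{proof}

\section{Calculation of $h_1^G(\R^3)$ and $n_q^\Gamma(S)$}

\begin{lemma}\label{fin}
$Wh(F)=0$ for every finite $F<\Gamma$, and $h_1^G(\R^3)=0$ for every $G<\Gamma$.
\end{lemma}

\begin{proof}
A hyperelementary group does not contain $A_4$, since subgroups of hyperelementary
groups are hyperelementary and $A_4$ is not. So each hyperelementary subgroup of $F$ is
isomorphic to $P$ or $P\times\Z_2$ with $P$ planar. Propositions \ref{small}(a) and
\ref{ind} give $Wh(F)=0$.

Let $X^k$ be the $k$-skeleton of $\R^3$, with $X^{-1}=\emptyset$. Then
$$h_1^G(X^k,X^{k-1})=\bigoplus_\sigma Wh_{1-k}(G_\sigma),$$
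summed over the orbits of $k$-simplices. The group $G_\sigma$ fixes the affine span of
$\sigma$ pointwise. It is therefore finite for $k=0$, planar for $k=1$, and of order at
most two for $k\ge2$. Every summand vanishes, by the first paragraph and Proposition
\ref{small}. The exact sequences of the pairs $(X^k,X^{k-1})$ now give
$h_1^G(\R^3)=0$.
\end{proof}

\begin{lemma}\label{onto}
Let $V<\Gamma$ be virtually cyclic and $q\le1$. Then $Wh_q(V)\to N_q(V)$ is surjective.
If $V$ is finite, then $N_q(V)=0$.
\end{lemma}

\begin{proof}
If $V$ is finite, then $\R^3$ contracts equivariantly to a fixed point, so $N_q(V)=0$.
Let $V$ be infinite. The map $K_q(\Z V)\to Wh_q(V)\to N_q(V)$ equals the composite
$$H_q^V(\pt)\longrightarrow H_q^V(\R^3\to\pt)\longrightarrow h_q^V(\R^3\to\pt).$$
The first arrow is surjective, by Proposition \ref{wald} in degree $q-1$. The second is
bijective, because $E\Gamma\times\R^3\to E\Gamma$ is an equivariant homotopy
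equivalence by $(*)$.
\end{proof}

The next proposition is the main step.

\begin{prop}\label{key}
The map $n_q^\Gamma(S)\to n_q^\Gamma(\pt)$ is bijective for $q\le1$.
\end{prop}

\begin{proof}
Projection defines a natural transformation of $\Gamma$-homology theories
$$p_X:n_q^\Gamma(S\times X)\longrightarrow n_q^\Gamma(X).$$
We show that it is bijective for $q\le1$ when $X$ is an orbit with virtually cyclic
isotropy, then when $X=A$, and finally when $X=\pt$.

\medskip\noindent\textbf{First case:} $X=\Gamma/V$ with $V$ virtually cyclic. Since
$S\times\Gamma/V\cong\Gamma\times_VS$, formula (\ref{orb}) identifies $p_X$ with
$$\bigoplus_{l\in V\backslash S}N_q(V_l)\longrightarrow N_q(V).$$
If $V$ is finite, both sides vanish. Otherwise let $m$ be a $V$-invariant line. For
$l\ne m$, the group $V_l$ is either finite, or virtually infinite cyclic with two
invariant lines $l$ and $m$. In both cases $N_q(V_l)=0$, by Lemmas \ref{line} and
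\ref{onto}. If $m\in S$, what remains is the identity map $N_q(V_m)\to N_q(V)$. If
$m\notin S$, the left side is zero, and so is the right side by the same two lemmas.

\medskip\noindent\textbf{Second case:} $X=A$. On the pair of skeleta $(A^k,A^{k-1})$,
the map $p$ in degree $q$ is a direct sum of maps from the first case in degree $q-k$,
one for each orbit of $k$-cells. It is thus bijective for $q\le k+1$. This settles
$A^0$. For $k\ge1$ and $q\le1$, apply the five lemma to the exact sequence
$$n^\Gamma_{q+1}(A^k,A^{k-1})\to n^\Gamma_q(A^{k-1})\to n^\Gamma_q(A^k)\to
n^\Gamma_q(A^k,A^{k-1})\to n^\Gamma_{q-1}(A^{k-1})$$
and its counterpart for the products with $S$. By induction, $p_{A^k}$ is bijective
for all $k$ and all $q\le1$. Passing to the direct limit gives the same for $p_A$.

\medskip\noindent\textbf{Third case:} $X=\pt$. The map $A\to\pt$ induces an isomorphism
on the targets of $p$ by (\ref{fjn}). It induces an isomorphism on the sources by
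$(*)$, because the isotropy groups of $S$ are virtually cyclic (Lemma \ref{axes}).
Hence $p_{\pt}$ is bijective for $q\le1$.
\end{proof}

\section{Proof of the results}

\begin{proof}[Proof of the Main Theorem]
Apply $h_1^\Gamma\to n_1^\Gamma$ to the map $S\to\pt$. By (\ref{orb}) we obtain a
commutative square
$$\begin{array}{ccc}
\displaystyle\bigoplus_{l\in\Gamma\backslash S}Wh(\Gamma_l)&
\stackrel{\alpha}{\longrightarrow}&Wh(\Gamma)\\[3mm]
\big\downarrow&&\big\downarrow\\[2mm]
\displaystyle\bigoplus_{l\in\Gamma\backslash S}N_1(\Gamma_l)&
\longrightarrow&N_1(\Gamma).
\end{array}$$
Both vertical maps are injective, by (\ref{seq}) and Lemma \ref{fin}. The left one is
surjective by Lemma \ref{onto}, and the bottom map is bijective by Proposition
\ref{key}. It follows that the right vertical map is bijective, and hence so is
$\alpha$. The sum has finitely many terms by Lemma \ref{axes}.

It remains to match the nonzero terms with those in the statement. Let $l\in S$ and
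suppose $Wh(\Gamma_l)\ne0$. Then $\Gamma_l$ is infinite by Lemma \ref{fin}, and $l$ is
its only invariant line by Lemma \ref{line}. A virtually cyclic subgroup containing
$\Gamma_l$ preserves some line, which must be $l$. So $\Gamma_l$ is maximal.
Conversely, let $G$ be maximal virtually infinite cyclic with $Wh(G)\ne0$. By Lemma
\ref{line} it preserves exactly one line $l$, and $l\in S$. Maximality gives
$G=\Gamma_l$.

Thus $l\mapsto\Gamma_l$ is a bijection from the axes with $Wh(\Gamma_l)\ne0$ to the
maximal virtually infinite cyclic subgroups with nonzero Whitehead group. Since
$\Gamma_{\gamma l}=\gamma\Gamma_l\gamma^{-1}$, it matches orbits with conjugacy classes.
\end{proof}

\begin{proof}[Proof of Corollary 1]
A finite direct sum of abelian groups is finitely generated exactly when each summand
is.
\end{proof}

\begin{proof}[Proof of Corollary 2]
The axes of $\Gamma=\Delta\times\Z$ are the lines $\{x\}\times\R$, where $x$ is the
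center of a nontrivial rotation in $\Delta$. Their stabilizers are the groups
$\Delta_x\times\Z$. The isomorphism $\alpha$ respects the natural Bass--Heller--Swan
decomposition \cite{B}
$$Wh(G\times\Z)=Wh(G)\oplus\tilde K_0(\Z G)\oplus NK_1(\Z G)\oplus NK_1(\Z G).$$
Hence $NK_1(\Z\Delta)\cong\bigoplus_xNK_1(\Z\Delta_x)$, summed over the orbits of
centers. As $x$ is the only fixed point of $\Delta_x$, these orbits correspond to the
conjugacy classes of maximal finite subgroups that contain a nontrivial rotation. Any
other finite subgroup $F$ has order at most two. Then $NK_1(\Z F)$ is a summand of
$Wh(F\times\Z)$, which vanishes by Proposition \ref{small}(b).
\end{proof}

\end{document}
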